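\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\numberwithin{equation}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Displacement energy without Floer homology]{Displacement energy of stable coisotropic submanifolds without Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every stable coisotropic submanifold of a closed symplectic manifold has positive displacement energy. It uses one moduli space of perturbed holomorphic spheres and Stokes' theorem, and needs neither rationality nor a condition on the first Chern class.
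\end{abstract}

\maketitle

\section{Introduction and Results}

A closed Lagrangian submanifold of a tame symplectic manifold cannot be moved off itself by Hamiltonian flows of arbitrarily small energy. This is due to Polterovich \cite{po} in the rational case and to Chekanov \cite{ch} in general. Building on the work of Bolle \cite{bo1,bo2} in $\R^{2n}$, Ginzburg \cite{gi} proved the analogous statement for stable coisotropic submanifolds of symplectically aspherical manifolds that are closed, or wide and geometrically bounded.

Kerman then allowed for symplectic spheres. Theorem 1.1 of \cite{ke} covers those closed manifolds $(M,\om)$ which are rational, in the sense that $\om(\pi_2(M))$ is discrete, and which satisfy
\begin{equation}\label{link}
\om(A)=0\ \Longrightarrow\ c_1(A)\geq 0\qquad\text{for } A\in\pi_2(M).
\end{equation}
Usher \cite[Theorem 1.6]{us} later showed that, for closed $M$, it is enough that the areas of spheres in the submanifold form a discrete group. These three proofs apply Floer theory to nondegenerate approximations of a Hamiltonian supported near the submanifold, and then study limits of the resulting trajectories. Here we give a direct proof, which also removes the hypotheses on spheres.

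Let $(M,\om)$ be a closed symplectic manifold of dimension $2m$. A closed coisotropic submanifold $N$ of codimension $k$ is {\bf stable} if it carries one-forms $\alpha_1,\dots,\alpha_k$ with
$$
\ker d\alpha_j\supset\ker\om|_N
\qquad\text{and}\qquad
\alpha_1\wedge\dots\wedge\alpha_k\wedge(\om|_N)^{m-k}\neq0 \text{ everywhere.}
$$
Put $S^1=\R/\Z$. For $K\in C^\infty(S^1\times M)$ we define $X_K$ by $\om(X_K,\cdot)=-dK_t$, write $\phi^t_K$ for its flow, and set
$$
\|K\|=\int_0^1\Big(\max_M K_t-\min_M K_t\Big)\,dt .
$$
The {\bf displacement energy} of $N$ is
$$
e(N)=\inf\{\|K\|\mid \phi^1_K(N)\cap N=\emptyset\}.
$$

\begin{Theorem}\label{main}
If $N$ is a stable coisotropic submanifold of a closed symplectic manifold, then there is a constant $\Delta>0$ with $e(N)\geq\Delta$.
\end{Theorem}

This contains the main theorem of \cite{ke}, with rationality and \eqref{link} both dropped. We have not found the case of nondiscrete $\om(\pi_2(N))$ in the literature. (The bound in \cite{us} does have a feature that we do not claim: it depends only on a neighborhood of $N$.)

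The proof uses a Hamiltonian $F$ shaped like a cone over a fixed neighborhood of $N$, with a thin spike added on top. If the spike can be displaced cheaply, then there are arbitrarily long solutions of Floer's equation whose energy is less than the height of $F$ by a definite amount. They pass near a periodic orbit of $F$. Stokes' theorem shows that this orbit lies neither near the top of $F$ nor near the bottom, and also that $F$ is almost flat along it. The shape of $F$ makes this impossible.

No chain complex, Conley--Zehnder index, gluing theorem or virtual technique is involved, and $F$ is never perturbed. The analysis consists of the mean value inequality and of Gromov's continuation argument, in a situation without bubbling.

\begin{Remark}
Several ingredients are borrowed. The estimate with the forms $\sigma_j$ below is due to Bolle \cite{bo2} and Ginzburg \cite{gi}, and appears in \cite{ke}. Combining a linear cap with a cap built from a shorter Hamiltonian path is Kerman's strategy \cite{ke,ke2}. The shortening is Sikorav's trick, as used in \cite{sc,ke}, and is close to the folding of Lalonde and McDuff \cite{lm}. Spheres with a long Hamiltonian neck go back to Hofer and Viterbo \cite{hv}, and the link between curvature and Hofer's norm to Polterovich \cite{po2}. The almost complex structure and the form $\lambda$ below are modeled on Hofer's energy in symplectizations \cite{ho}. What we add is the cone, together with the two-sided estimate \eqref{lambda}. They locate the orbit without any knowledge of the areas of spheres.
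\end{Remark}

\subsection{Organization}
Section \ref{sec:proof} derives Theorem \ref{main} from an existence statement, Proposition \ref{cap}. Section \ref{sec:conn} recalls the continuation argument, and Section \ref{sec:cap} applies it to an explicit connection to prove the proposition.

\section{The proof of Theorem \ref{main} (modulo Proposition \ref{cap})}\label{sec:proof}

A component of $M$ cannot be displaced, so we assume that $k\geq1$.

\subsection{A neighborhood of a stable coisotropic submanifold}\label{sec:nbhd}

Set $U_r=\{(q,p)\in N\times\R^k\mid |p|<r\}$. We use the same symbols for forms on $N$ and their pullbacks to $U_r$. The coisotropic neighborhood theorem gives the following normal form.

\begin{Proposition}[\cite{bo1,bo2}]
For some $R_0>0$, a neighborhood of $N$ in $M$ can be identified with $U_{2R_0}$ so that $N=\{p=0\}$ and
$\om=\om|_N+\sum_j d(p_j\alpha_j)$.
\end{Proposition}

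Let $Z_1,\dots,Z_k$ be the frame of $\ker\om|_N$ with $\alpha_i(Z_j)=\delta_{ij}$. Stability means that $i_{Z_j}d\alpha_i=0$, and hence $i_{Z_j}\om=-dp_j$. The vectors $\p_{p_j},Z_j$ form a symplectic frame of a subbundle of $TU_{2R_0}$, whose $\om$-orthogonal complement is $\xi=\bigcap_j(\ker dp_j\cap\ker\alpha_j)$. We can therefore fix an $\om$-compatible almost complex structure $J$ on $M$ with
$$
J\xi=\xi\quad\text{and}\quad J\p_{p_j}=Z_j\qquad\text{on } U_{R_0}.
$$
Norms and distances on $M$ refer to the metric $\om(\cdot,J\cdot)$. For $w\in TU_{R_0}$ we have
\begin{equation}\label{adapted}
(dp_j\wedge\alpha_j)(w,Jw)=dp_j(w)^2+\alpha_j(w)^2,
\qquad
\sum_j\big(dp_j(w)^2+\alpha_j(w)^2\big)\leq|w|^2 .
\end{equation}

\begin{Lemma}\label{forms}
There are constants $C>0$ and $0<R<R_0$ with $CR\leq1/100$, and one-forms $\sigma_1,\dots,\sigma_k,\lambda$ on $M$, such that $\sigma_j=\alpha_j$ and $\lambda=\sum_jp_j\alpha_j$ on $U_R$, and such that for all $w\in TM$
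$$
\sum_j|d\sigma_j(w,Jw)|\leq C|w|^2,
\qquad
-\tfrac1{50}|w|^2\leq d\lambda(w,Jw)\leq\tfrac{51}{50}|w|^2 .
$$
\end{Lemma}

\begin{proof}
Let $f\colon M\to[0,1]$ be a smooth function supported in $U_{R_0}$ and equal to one on $U_{R_0/2}$. Set $\sigma_j=f\alpha_j$. Since $M$ is compact, the first inequality holds for some $C>0$. Now choose $R\leq R_0/2$ with $CR\leq1/100$, and a smooth function $h\colon\R\to[-2R,2R]$ with $0\leq h'\leq1$ and $h(x)=x$ for $|x|\leq R$. For $\lambda=\sum_jh(p_j)\sigma_j$ we have
$$
d\lambda=f\sum_jh'(p_j)\,dp_j\wedge\alpha_j+\sum_jh(p_j)\,d\sigma_j .
$$
Evaluated on $(w,Jw)$, the first term lies in $[0,|w|^2]$ by \eqref{adapted}, and the second has absolute value at most $2RC|w|^2\leq|w|^2/50$.
\end{proof}

If $F$ is a function of $p$ with compact support in $U_R$, extended by zero to $M$, then $X_F=\sum_j(\p F/\p p_j)Z_j$. Its flow preserves $p$. Since $d\lambda=\om-\om|_N$ on $U_R$, we have on all of $M$
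\begin{equation}\label{contract}
i_{X_F}d\sigma_j=0,\qquad i_{X_F}d\lambda=-dF .
\end{equation}

\subsection{Two constants}\label{sec:const}

We use two standard facts about the compact manifold $(M,\om,J)$. First, there is an $\hbar>0$ such that each nonconstant $J$-holomorphic sphere has area at least $\hbar$ \cite[Proposition 4.1.4]{ms}. Second, the mean value inequality \cite[Lemma 4.3.1]{ms} gives constants $\delta,c>0$ such that each $J$-holomorphic map $v$ from the unit disc to $M$ with area $E<\delta$ satisfies
\begin{equation}\label{mean}
\dist(v(z),v(0))\leq c\sqrt E\qquad\text{for }|z|\leq1/2 .
\end{equation}

\subsection{Long caps}

Fix a smooth nonincreasing function $\beta\colon\R\to[0,1]$ which equals one near $(-\infty,0]$ and zero near $[1,\infty)$. Let $F\in C^\infty(M)$ and $T>0$. A {\bf cap of length $T$} for $F$ is a smooth solution $u\colon[-T,\infty)\times S^1\to M$ of
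\begin{equation}\label{floer}
\p_su+J(u)\big(\p_tu-\beta(s)X_F(u)\big)=0
\end{equation}
which extends smoothly over the point $s=+\infty$, in the coordinate $z=e^{-2\pi(s-1+it)}$. In particular, $u$ is a $J$-holomorphic disc on $\{|z|\leq1\}=\{s\geq1\}$. We set
$$
E(u)=\int_{-T}^\infty\!\int_0^1|\p_su|^2\,dt\,ds,
\qquad
Q(u)=\int_0^1\!\int_0^1|\beta'(s)|\,F(u(s,t))\,dt\,ds .
$$
The next statement is the only place where displacement is used. It is proved in Section \ref{sec:cap}.

\begin{Proposition}\label{cap}
Let $G$ and $H$ be nonnegative smooth functions on $M$ with $dG(X_H)=0$. Suppose that $\phi^1_K$ displaces the support of $H$ and that
$$
\Lambda:=\max G+\max H+\|K\|<\hbar .
$$
Then for every $x_0\in M$ and every $T>0$ there is a cap $u$ of length $T$ for $F=G+2H$ with $u(+\infty)=x_0$ and $E(u)+Q(u)\leq\Lambda$.
\end{Proposition}

The point is that $H$ occurs twice in $F$ but only once in $\Lambda$. We will examine these caps with the following form of Stokes' theorem.

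\begin{Lemma}\label{stokes}
Let $u$ be a cap of length $T$ for $F$, let $s_0\in[-T,0]$, and put $y=u(s_0,\cdot)$. If a one-form $\eta$ and a function $L$ on $M$ satisfy $i_{X_F}d\eta=-dL$, then
$$
\int_{s_0}^\infty\!\int_0^1d\eta(\p_su,J\p_su)\,dt\,ds
=\int_0^1L(y)\,dt-\int_y\eta-\int_0^1\!\int_0^1|\beta'|\,L(u)\,dt\,ds .
$$
\end{Lemma}

\begin{proof}
By \eqref{floer} we have $J\p_su=\p_tu-\beta X_F$, so the integrand on the left is $d\eta(\p_su,\p_tu)-\beta\,\p_s(L\circ u)$. The first term integrates to $-\int_y\eta$, by Stokes' theorem on the disc $\{s\geq s_0\}$. Integrate the second by parts in $s$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

Fix $\eps>0$ so small that
\begin{equation}\label{eps}
5\eps/2<\min\{\hbar,\delta\}
\qquad\text{and}\qquad
(c+\sqrt2)\sqrt{5\eps/2}\leq 2R/5 .
\end{equation}
We claim that $\Delta=\eps/2$ works. Suppose instead that $\phi^1_K$ displaces $N$ and $\|K\|<\eps/2$. Then $\phi^1_K$ displaces $U_r$ for some $0<r\leq R/5$.

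\smallskip
\noindent{\it The Hamiltonian.}
Let $\ell$ be the cone, equal to $1-|p|/R$ on $U_R$ and to zero elsewhere. By \eqref{adapted}, $\ell$ is Lipschitz with constant $1/R$. Choose smooth functions $G,H\colon M\to[0,\eps]$, both nonincreasing functions of $|p|$, such that
\begin{itemize}
\item $G$ has compact support in $U_R$, and $G=\eps\ell$ for $r/2\leq|p|\leq9R/10$;
\item $H$ has compact support in $U_r$, and $H=\eps$ for $|p|\leq r/2$.
\end{itemize}
Put $F=G+2H$ and fix $x_0\in N$. Since $G\geq\eps(\ell-1/10)$ and $\ell(x_0)=1$, we have
\begin{equation}\label{cone}
F(x)\geq\eps\Big(\frac9{10}-\frac{\dist(x,x_0)}R\Big)\qquad\text{for all }x\in M.
\end{equation}
Moreover, $F\geq2.9\,\eps$ on $U_{r/2}$ and $F\leq0.1\,\eps$ outside $U_{9R/10}$. In between, the radial derivative of $F$ is at most $-\eps/R$. Hence
\begin{equation}\label{steep}
\sum_j\Big|\frac{\p F}{\p p_j}\Big|\geq\frac\eps R
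\qquad\text{wherever}\quad 0.1\,\eps<F<2.9\,\eps .
\end{equation}
As functions of $p$, $G$ and $H$ satisfy $dG(X_H)=0$. So for each $T$, Proposition \ref{cap} provides a cap $u=u_T$ for $F$ with $u(+\infty)=x_0$ and
\begin{equation}\label{budget}
E(u)+Q(u)\leq5\eps/2 .
\end{equation}
Both terms on the left are nonnegative.

\smallskip
\noindent{\it A lower bound for $Q$.}
By \eqref{mean}, applied to the disc $\{s\geq1\}$, the loop $u(2,\cdot)$ lies within distance $c\sqrt{E(u)}$ of $x_0$. For $s\in[0,1]$, the Cauchy--Schwarz inequality and \eqref{eps} then give
$$
\int_0^1\dist(u(s,t),x_0)\,dt
\leq c\sqrt{E(u)}+\int_0^2\!\int_0^1|\p_su|\,dt\,ds
\leq(c+\sqrt2)\sqrt{E(u)}\leq\frac{2R}5 .
$$
Since $\int_0^1|\beta'|\,ds=1$, it follows from \eqref{cone} that
\begin{equation}\label{Q}
Q(u)\geq\eps/2 .
\end{equation}

\smallskip
\noindent{\it A periodic orbit.}
Choose $s_T\in[-T,0]$ with $\int_0^1|\p_su_T(s_T,t)|^2dt\leq E(u_T)/T$, and put $y_T=u_T(s_T,\cdot)$. Apply Lemma \ref{stokes} with $(\eta,L)=(\sigma_j,0)$ and with $(\eta,L)=(\lambda,F)$, as \eqref{contract} permits. By Lemma \ref{forms},
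\begin{gather}
\sum_j\Big|\int_{y_T}\sigma_j\Big|\leq C\,E(u_T),\label{sigma}\\
Q(u_T)-\tfrac1{50}E(u_T)\ \leq\ \int_0^1F(y_T)\,dt-\int_{y_T}\lambda\ \leq\ Q(u_T)+\tfrac{51}{50}E(u_T).\label{lambda}
\end{gather}
By \eqref{floer} and the choice of $s_T$, the $L^2$-norm of $\dot y_T-X_F(y_T)$ tends to zero as $T\to\infty$. By the Arzel\`a--Ascoli theorem, a subsequence of the $y_T$ converges uniformly, and hence in $W^{1,2}$, to a $1$-periodic orbit $y$ of $X_F$. The function $F$ is constant along $y$. We insert \eqref{budget}, \eqref{Q} and $C\leq1/(100R)$ into \eqref{sigma} and \eqref{lambda}, and pass to the limit:
\begin{equation}\label{limit}
\sum_j\Big|\int_y\sigma_j\Big|\leq\frac\eps{40R},
\qquad\qquad
0.45\,\eps\leq F(y)-\int_y\lambda\leq2.55\,\eps .
\end{equation}

\smallskip
\noindent{\it The contradiction.}
An orbit that leaves $U_R$ is constant and has $F=0$, which \eqref{limit} excludes. So $y$ lies in $N\times\{p\}$ for some $|p|<R$, and
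$$
\int_y\sigma_j=\frac{\p F}{\p p_j}(p),
\qquad
\int_y\lambda=\sum_jp_j\frac{\p F}{\p p_j}(p).
$$
The first inequality in \eqref{limit} now says that $\sum_j|\p F/\p p_j|\leq\eps/(40R)$ along $y$. In particular $|\int_y\lambda|\leq\eps/40$, and the second gives $0.4\,\eps<F(y)<2.6\,\eps$. These two conclusions contradict \eqref{steep}. Theorem \ref{main} is thus reduced to Proposition \ref{cap}.

\section{Hamiltonian connections on the sphere}\label{sec:conn}

The material in this section is standard; see \cite{gr} and \cite[Chapter 8]{ms}. We view $\R\times S^1$ as the Riemann sphere $S^2$ without its two poles $s=\pm\infty$.

\subsection{Curvature}

A {\bf connection} is a pair $\Theta=(a,b)$ of compactly supported smooth functions on $\R\times S^1\times M$. Its {\bf curvature} is the function
$$
\kappa(\Theta)=\p_sb-\p_ta+db(X_a),
$$
where $d$ and $X$ are taken on $M$ with $(s,t)$ fixed. We put
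$$
|||\kappa(\Theta)|||^+=\int_{\R\times S^1}\max_M\kappa(\Theta)\,ds\,dt .
$$
A {\bf solution} for $\Theta$ is a smooth map $u\colon S^2\to M$ with
\begin{equation}\label{section}
\p_su-X_a(u)+J(u)\big(\p_tu-X_b(u)\big)=0 .
\end{equation}
Near the poles, this says that $u$ is $J$-holomorphic. For any solution,
\begin{align*}
|\p_su-X_a|^2&=\om(\p_su-X_a,\p_tu-X_b)\\
&=\om(\p_su,\p_tu)-\p_s\big[b(s,t,u)\big]+\p_t\big[a(s,t,u)\big]+\kappa(\Theta)(s,t,u).
\end{align*}
Hence the energy of a null-homotopic solution is
\begin{equation}\label{energy}
\int_{\R\times S^1}|\p_su-X_a|^2\,ds\,dt
=\int_{\R\times S^1}\kappa(\Theta)(s,t,u)\,ds\,dt
\leq|||\kappa(\Theta)|||^+ .
\end{equation}

\subsection{Continuation}

\begin{Lemma}\label{gromov}
Let $\Theta^\mu$, $\mu\in[0,1]$, be a smooth family of connections supported in a fixed compact set. Suppose that $\Theta^0=(0,0)$ and that $|||\kappa(\Theta^\mu)|||^+<\hbar$ for all $\mu$. Then for each $x_0\in M$ there is a null-homotopic solution for $\Theta^1$ with $u(+\infty)=x_0$.
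\end{Lemma}

\begin{proof}
Let $\mathcal M$ be the space of pairs $(\mu,u)$, where $u$ is a null-homotopic solution for $\Theta^\mu$ with $u(+\infty)=x_0$. By \eqref{energy}, the energy on $\mathcal M$ is bounded by a constant smaller than $\hbar$. If the first derivatives were unbounded on $\mathcal M$, then rescaling and removal of singularities would produce a nonconstant $J$-holomorphic sphere of area less than $\hbar$ \cite[\S4.2]{ms}. So they are bounded, and by elliptic regularity $\mathcal M$ is compact in the $C^\infty$-topology.

The space $\mathcal M$ is the zero set of a Fredholm section of index one. Indeed, the Cauchy--Riemann operator on null-homotopic spheres has index $2m$, the constraint at $+\infty$ subtracts $2m$, and $\mu$ adds one. For $\mu=0$ the only solution is the constant map $x_0$. It is regular, because the linearized operator is $\bar\p$ acting on maps $S^2\to\C^m$ that vanish at one point, and this is an isomorphism.

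Suppose that there is no solution for $\mu=1$. By compactness, the section is then transverse to zero for all $\mu$ near $0$ or $1$. Make it transverse everywhere by adding to \eqref{section} a small generic inhomogeneous term that vanishes for $\mu$ near $0$ and $1$, as in \cite{gr}. A small term keeps the energy below $\hbar$, so the zero set stays compact. We obtain a compact one-manifold with exactly one boundary point, which is impossible.
\end{proof}

\section{Proof of Proposition \ref{cap}}\label{sec:cap}

We construct a connection that starts at zero, reaches $F=G+2H$ at a total cost of $\Lambda$ in curvature, and then continues as in \eqref{floer}. The idea is to switch on the two copies of $H$ while one of them is displaced, and then to move that copy back.

\subsection{Step 1: auxiliary functions}

Put $\rho=1-\beta$. Choose nonnegative smooth functions $\chi_1,\chi_2$ on $S^1$, each with integral one, supported in disjoint closed arcs. Let $\gamma_i\colon S^1\to\R$ be a primitive of $\chi_i-1$. Let $\theta\colon S^1\to[0,1]$ be a smooth function that is zero on the first arc, one on the second, and monotone on each of the two remaining arcs. Then $\theta\chi_1=0$ and $\theta\chi_2=\chi_2$, and the positive and negative parts of $\theta'$ both have integral one.

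For $\tau\in[0,1]$ set $H_\tau=H\circ(\phi^\tau_K)^{-1}$, so that
\begin{equation}\label{transport}
\p_\tau H_\tau+dH_\tau(X_{K_\tau})=0 .
\end{equation}
By hypothesis, $H_0=H$ and $H_1$ have disjoint supports.

\subsection{Step 2: the connection}

We define $(a,b)$ on three copies of $[0,1]\times S^1$. In the formulas, $\rho$ and $\beta$ are functions of $s$, while $\chi_i$, $\gamma_i$ and $\theta$ are functions of $t$.

\smallskip
\noindent{\it Switching on $H$ and $H_1$.} On the first copy, let
$$
a=\rho'\,(\gamma_1H+\gamma_2H_1),\qquad b=\rho\,(\chi_1H+\chi_2H_1).
$$
Since the supports of $H$ and $H_1$ are disjoint, $db(X_a)=0$. Thus $\kappa=\p_sb-\p_ta=\rho'\,(H+H_1)$. For the same reason $\max(H+H_1)=\max H$, so this piece contributes $\max H$ to $|||\kappa|||^+$.

\smallskip
\noindent{\it Moving $H_1$ back to $H$.} On the second copy, let
$$
a=\theta\beta'K_{\beta(s)},\qquad b=\chi_1H+\chi_2H_{\beta(s)} .
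$$
As $\theta\chi_1=0$ and $\theta\chi_2=\chi_2$, equation \eqref{transport} gives $\p_sb+db(X_a)=0$. Thus $\kappa=-\p_ta=|\beta'|\,\theta'K_{\beta(s)}$, and this piece contributes
$$
\int_0^1|\beta'(s)|\Big(\max_MK_{\beta(s)}-\min_MK_{\beta(s)}\Big)\,ds=\|K\| .
$$

\smallskip
\noindent{\it Switching on $G$.} On the third copy, let
$$
a=-\rho'\,(\gamma_1+\gamma_2)H,\qquad b=(1-\rho)(\chi_1+\chi_2)H+\rho F .
$$
Since $dF(X_H)=0$, we again have $db(X_a)=0$. Thus $\kappa=\rho'\,(F-2H)=\rho'G$, and this piece contributes $\max G$.

\smallskip
Near the ends of each piece, $a$ vanishes and $b$ is independent of $s$. The successive values of $b$ there are
$$
0,\qquad\chi_1H+\chi_2H_1,\qquad(\chi_1+\chi_2)H,\qquad F .
$$
Place the three pieces, in order, on $[-T-3,-T]\times S^1$. Set $(a,b)=(0,0)$ for $s\leq-T-3$ and $(a,b)=(0,\beta(s)F)$ for $s\geq-T$. The result is a smooth connection $\Theta$. For $s\geq-T$ its curvature is $\beta'F\leq0$, and so $|||\kappa(\Theta)|||^+\leq\Lambda$.

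\subsection{Step 3: the cap}

Replace $(G,H)$ by $(\mu G,\mu H)$ in Step 2, and let $\mu$ decrease from $1$ to $0$. The same computations apply, so $|||\kappa|||^+\leq\Lambda$ throughout. At $\mu=0$ we have $b=0$, and then the curvature is linear in $a$. Scaling $a$ to zero therefore preserves the bound. Hence $\Theta$ is joined to $(0,0)$ through connections with $|||\kappa|||^+\leq\Lambda<\hbar$.

Lemma \ref{gromov} gives a null-homotopic solution for $\Theta$ with value $x_0$ at $+\infty$. Its restriction $u$ to $\{s\geq-T\}$ is a cap of length $T$ for $F$, and $E(u)$ is at most the left side of \eqref{energy}. In the curvature integral in \eqref{energy}, the region $\{s\leq-T\}$ contributes at most $\Lambda$, and the region $\{s\geq-T\}$ contributes exactly $-Q(u)$. Thus $E(u)\leq\Lambda-Q(u)$. This proves Proposition \ref{cap}, and with it Theorem \ref{main}. \qed

\begin{thebibliography}{Bo2}

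\bibitem[Bo1]{bo1}
P. Bolle, Une condition de contact pour les sous-vari\'et\'es co\"\i sotropes d'une vari\'et\'e symplectique, \emph{C. R. Acad. Sci. Paris, S\'erie I}, \textbf{322} (1996), 83--86.

\bibitem[Bo2]{bo2}
P. Bolle, A contact condition for $p$-codimensional submanifolds of a symplectic manifold ($2\leq p\leq n$), \emph{Math. Z.}, \textbf{227} (1998), 211--230.

\bibitem[Ch]{ch}
Y. Chekanov, Lagrangian intersections, symplectic energy, and areas of holomorphic curves, \emph{Duke Math. J.}, \textbf{95} (1998), 213--226.

\bibitem[Gi]{gi}
V. L. Ginzburg, Coisotropic intersections, \emph{Duke Math. J.}, \textbf{140} (2007), 111--163.

\bibitem[Gr]{gr}
M. Gromov, Pseudo holomorphic curves in symplectic manifolds, \emph{Invent. Math.}, \textbf{82} (1985), 307--347.

\bibitem[Ho]{ho}
H. Hofer, Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three, \emph{Invent. Math.}, \textbf{114} (1993), 515--563.

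\bibitem[HV]{hv}
H. Hofer, C. Viterbo, The Weinstein conjecture in the presence of holomorphic spheres, \emph{Comm. Pure Appl. Math.}, \textbf{45} (1992), 583--622.

\bibitem[Ke1]{ke}
E. Kerman, Displacement energy of coisotropic submanifolds and Hofer's geometry, \emph{J. Mod. Dyn.}, \textbf{2} (2008), 471--497; arXiv:0705.0539.

\bibitem[Ke2]{ke2}
E. Kerman, Hofer's geometry and Floer theory under the quantum limit, arXiv:math/0703064.

\bibitem[LM]{lm}
F. Lalonde, D. McDuff, The geometry of symplectic energy, \emph{Ann. of Math.}, \textbf{141} (1995), 349--371.

\bibitem[MS]{ms}
D. McDuff, D. Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, second edition, AMS Colloquium Publications \textbf{52}, 2012.

\bibitem[Po1]{po}
L. Polterovich, Symplectic displacement energy for Lagrangian submanifolds, \emph{Ergodic Theory Dynam. Systems}, \textbf{13} (1993), 357--367.

\bibitem[Po2]{po2}
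L. Polterovich, Gromov's K-area and symplectic rigidity, \emph{Geom. Funct. Anal.}, \textbf{6} (1996), 726--739.

\bibitem[Sc]{sc}
F. Schlenk, Applications of Hofer's geometry to Hamiltonian dynamics, \emph{Comment. Math. Helv.}, \textbf{81} (2006), 105--121.

\bibitem[Us]{us}
M. Usher, Boundary depth in Floer theory and its applications to Hamiltonian dynamics and coisotropic submanifolds, \emph{Israel J. Math.}, \textbf{184} (2011), 1--57; arXiv:0903.0903.

\end{thebibliography}
\end{document}
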